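# Exact critical behaviour of Fock-space percolation in the disordered XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase diagram and critical behaviour of the Fock-space percolation model that Roy, Chalker and Logan derived from the random-field XXZ chain. The model percolates if and only if $J_z-J/4<W\le J/4$, which proves their value $W_c=J/4$ for the critical disorder. The correlation length exponent, however, is $\nu=4$, rather than the value $\nu=2$ inferred from short chains. The XXZ and tilted-field Ising models therefore lie in different universality classes. We obtain the limiting distribution of cluster sizes in the critical window, and the leading singularities of the mean and typical cluster sizes with their exact amplitudes. The typical size carries a logarithmic correction, and the local magnetisation has exponent $\zeta=2$. The proofs use a truncation property of the height representation, which shows that transport is blocked by pairs of nearby off-resonant bonds but not by isolated ones.

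## I. Introduction

Many-body localisation can be viewed as localisation on a graph whose nodes are the basis states of Fock space (see Ref. [1] for a review). Keeping only the resonant edges of this graph gives a classical percolation problem, which inherits the locality of the Hamiltonian. Roy, Logan and Chalker introduced this construction for the tilted-field Ising chain, and obtained $\nu=2$ from a transfer matrix [2].

Roy, Chalker and Logan then treated the XXZ chain, in which magnetisation is conserved [3]. A picture based on frozen domains led them to $W_c=J/4$ and $\nu=2$. Cluster enumeration for $N\le22$ spins supported these values and gave $\zeta\approx0.5$ for the local magnetisation. They concluded that the exponents are universal. Later studies of related resonant graphs have been numerical [4,5], and we know of no solution of the XXZ model. The classification of one-dimensional kinetically constrained lattice gases [6] does not apply, since it assumes translation-invariant, monotone constraints.

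Three questions thus remain open:

- For which couplings does the XXZ model percolate?
- Which real-space structures destroy the percolating cluster?
- Does the conservation law change the critical behaviour?

We answer all three analytically.

### A. Overview

Let $N_{\mathcal H}$ be the Fock-space dimension, $N_{\max}$ the size of the largest cluster, and $N_{\mathcal C}$ the size of the cluster containing a uniformly chosen node. The mean, geometric mean and standard deviation of $N_{\mathcal C}$, over nodes and disorder, are $\mathcal S_{\rm avg}$, $\mathcal S_{\rm typ}$ and $\mathcal S_{\rm fluc}$. Overlines denote averages, and $c,C$ are positive constants.

Our first result, proved in Sec. III, holds for all $J,J_z,W>0$. If
$$J_z-J/4<W\le J/4, \tag{1}$$
then $\mathcal S_{\rm avg}/N_{\mathcal H}\ge1-Ce^{-cN}$. Otherwise $\overline{N_{\max}}/N_{\mathcal H}\le Ce^{-cN}$.

Our second result, proved in Sec. IV, describes the transition at $W_c=J/4$. It holds for every fixed $0<J_z<J/2$, which includes the range $J_z<J/4$ of Ref. [3]. Put
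$$\epsilon=1-W_c/W>0 .$$
If $N\to\infty$ and $\epsilon\to0$ with $N\epsilon^4\to x\in[0,\infty]$, then for every integer $k\ge1$,
$$\overline{(N_{\max}/N_{\mathcal H})^k}\to e^{-a_kx},\qquad \overline{(N_{\mathcal C}/N_{\mathcal H})^k}\to e^{-a_{k+1}x}. \tag{2}$$
The amplitudes $a_k$ are positive and finite, and are given in Eq. (8). The scaling variable is therefore $(W-W_c)N^{1/4}$, so that $\nu=4$.

Now take $N\to\infty$ first, and let $\alpha_{\rm avg/typ}$ be any limit point of $\ln\mathcal S_{\rm avg/typ}/\ln N_{\mathcal H}$. Then
$$1-\alpha_{\rm avg}\simeq\frac{a_2}{\ln2}\,\epsilon^4,\qquad 1-\alpha_{\rm typ}\simeq\frac{2a_1}{\ln2}\,\epsilon^4\ln\frac1\epsilon, \tag{3}$$
where $\simeq$ means that the ratio tends to one as $\epsilon\to0$. In the same order of limits, the variance of the cluster-averaged local magnetisation obeys
$$\frac{\epsilon^4}{8}\le\mu_m^2\le[4a_1+o(1)]\,\epsilon^4\ln\frac1\epsilon. \tag{4}$$
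Hence $\mu_m=\epsilon^{\zeta+o(1)}$ with $\zeta=2$.

## II. The percolation problem

### A. Model and rules

The nodes are the $N_{\mathcal H}=\binom N{N/2}$ configurations $\sigma\in\{\pm1\}^N$ of an open chain with zero magnetisation. Their energies are
$$\mathcal E_\sigma=J_z\sum_j\sigma_j\sigma_{j+1}+\sum_jh_j\sigma_j,$$
with independent fields uniform on $[-W,W]$.

Bond $j$ joins sites $j$ and $j+1$, and we write $d_j=h_j-h_{j+1}$. As in Ref. [3], an exchange of opposite spins is *active* when it changes the energy by less than $J$ in magnitude. On bond $j$ this reads
$$|d_j+J_z(\sigma_{j-1}-\sigma_{j+2})|<J/2, \tag{5}$$
with $\sigma_0=\sigma_{N+1}=0$. Clusters are the components connected by active exchanges.

On a bulk bond, $2\le j\le N-2$, there are two kinds of exchange. Below, $s=\pm1$.

- A *neutral* exchange has $\sigma_{j-1}=\sigma_{j+2}$. It is active unless $|d_j|\ge J/2$. We call the bond *steep*, with sign $s$, if $sd_j\ge J/2$.
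- An *$s$-exchange* has $(\sigma_{j-1},\sigma_{j+2})=(-s,s)$. It is active if $|d_j-2sJ_z|<J/2$, and we then call the bond an *$s$-converter*.

A steep bond of sign $s$ permits at most the $s$-exchange. For $W\le W_c$ there are almost surely no steep bonds. For $W>W_c$ each sign has probability $\epsilon^2/2$. Converters of either sign have positive probability exactly when $W>J_z-J/4$. Bonds that share no site are independent.

### B. Heights and ensembles

The height of bond $j$ is $H_j=\sum_{i\le j}\sigma_i$. An exchange on bond $j$ changes $H_j$ by $\pm2$ and leaves all other heights fixed.

We write $\mathbb P_0$ for the joint law of the fields and a uniform node, called the root. We write $\mathbb P$ for the law with independent fair spins. Three elementary binomial estimates are used throughout:

- $N_{\mathcal H}\ge2^N/\sqrt{2N}$, so $\mathbb P_0\le\sqrt{2N}\,\mathbb P$.
- On any $o(\sqrt N)$ sites, the ratio of the two spin distributions tends uniformly to one.
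- A sum of $n$ fair spins takes any given value with probability at most $n^{-1/2}$.

## III. Real-space picture of the phases

### A. Segments without steep bonds

A *cell* is an interval of sites within $2,\dots,N-1$ with no steep internal bond. It is *$w$-regular* if every $w$ successive internal bonds of equal parity include converters of both signs. Its configuration is *$w$-mobile* if it contains $w$ disjoint alternating triples, ↑↓↑ or ↓↑↓.

**Lemma 1.** *Fix the spins outside a $w$-regular cell. Any two $w$-mobile configurations of the cell with equal magnetisation are connected by exchanges on its internal bonds.*

The proof uses the known structure of the neutral exchanges, which are the moves of the folded XXZ model and are equivalent to dimer diffusion [7–10]. The triples act like the mobile clusters of Ref. [11].

*Proof.* Consider the internal bonds and the two boundary bonds of the cell. Say that bond $j$ carries a spinon of spin $\sigma_j$ if $\sigma_j=\sigma_{j+1}$, and is empty otherwise. The $m$ spinons divide the empty bonds into gaps of lengths $g_0,\dots,g_m\ge0$. Successive spinons have opposite spins exactly when the gap between them is odd.

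A neutral exchange moves a spinon across two empty bonds and preserves its spin. Such moves preserve the parities of the gaps, and redistribute the slack $\sum_i\lfloor g_i/2\rfloor$ arbitrarily among them. Each alternating triple supplies two adjacent empty bonds, so the slack is at least $w$.

Suppose that an interior gap is odd, and move all the slack into $g_0$ and $g_m$. The odd gap becomes a single bond at the centre of a pattern $(-s,-s,s,s)$. By sharing the slack between $g_0$ and $g_m$, we can put this bond at more than $w$ successive internal positions of one parity. One of them is an $s$-converter. The exchange there removes both spinons and does not reduce the slack.

Repeat this until all spinons have the same spin. The sum of their spins is the cell magnetisation plus half the sum of the two adjacent outside spins. This fixes their number and their spin. The left outside spin then fixes the parity of $g_0$, and the cell length fixes that of $g_m$. The two reduced configurations therefore differ only in the distribution of slack, and are connected. ∎

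Suppose that such a cell also has at least $2w+4$ spins of each sign. By Lemma 1 we can prescribe its first two and last two spins, while keeping $w$ alternating triples on the other sites. It then stays mobile whatever happens on those four sites. We call this the *reservoir property*.

### B. The percolating phase and its lower boundary

Assume Eq. (1). The sites $2,\dots,N-1$ form a cell, and we take $w=\lfloor N/20\rfloor$. The cell is regular except with probability $Ce^{-cN}$. Under $\mathbb P$, disjoint triples alternate independently with probability $1/4$. The root is therefore mobile except with probability $Ce^{-cN}$, under either law.

If $\sigma_1=-1$, use the reservoir property to set $\sigma_2=+1$ and $\sigma_3=\operatorname{sgn}d_1$. The exchange on bond 1 is then active, because $|d_1|$ and $J_z$ both lie in $[0,J/2)$. The right end is treated in the same way. Every mobile node can thus be brought to a mobile node with $\sigma_1=\sigma_N=+1$, and Lemma 1 connects all of these. This proves percolation in the range (1).

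If instead $W\le J_z-J/4$, there are no converters. Exchanges on odd bonds, including the two end bonds, do not affect spinons on odd bonds. Exchanges on even bonds move these spinons without changing their order. The sequence of their spins is therefore conserved, as in the strong-coupling fragmentation of Refs. [8,9].

For a sequence of length $m$, there are $\binom{N/2}{m}$ choices of positions and two states for each other odd bond. Hence
$$N_{\max}\le\max_m\binom{N/2}{m}2^{N/2-m}\le3^{N/2}.$$

### C. Open and closed gates

A *gate* is a run of bulk bonds $a,\dots,b$, of length $r=b-a\ge0$. Its *profile* is $(H_a,\dots,H_b)$, and its *shape* is $(\sigma_{a+1},\dots,\sigma_b)$. We allow all integer profiles with steps $\pm1$ and $H_j\equiv j\pmod 2$.

A *free move* is an exchange on a bond of the gate that is active for some values of the spins outside the shape. Free moves divide the profiles into classes, and the class is constant on each Fock-space cluster. A profile is *open* if its class is infinite, and *closed* otherwise. This depends only on its shape.

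Let $Z^k$ be the zigzag profile with values in $\{k,k+1\}$. Its shape is a Néel state, and $Z^{k+2}=Z^k+2$.

**Lemma 2.** *(i) A closed class contains at most one profile of each shape.*

*(ii) Every open profile can be taken to some $Z^k$ with $k$ even, with no height moving by more than $r+1$ on the way.*

*(iii) If an open profile exists, each $Z^k$ can be taken to $Z^{k+2}$ through profiles lying between the two.*

*Proof.* Free moves commute with a uniform shift of the heights by 2. Suppose that a class contains two profiles of equal shape. It is then invariant under a non-zero shift, and so is infinite. This proves (i). Conversely, an infinite class repeats a shape. An open profile $H$ is therefore connected to arbitrarily high and arbitrarily low translates of itself.

The key observation is that the truncations $H\mapsto\min(H,Z^k)$ and $H\mapsto\max(H,Z^k)$ send each free move either to a free move or to no move. To see this, consider a move on bond $j$, extending the profile by outside spins that make it active. For some $y$ we have $H_{j\pm1}=y$ and $H_{j\pm2}\le y+1$, and $H_j$ switches between $y-1$ and $y+1$. By parity there are two cases.

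- If $Z^k_j\le y-1$, the minimum identifies the two profiles.
- If $Z^k_j\ge y+1$, then $Z^k_{j\pm1}\ge y$ and $Z^k_{j\pm2}\ge y+1$. The minimum leaves unchanged all five heights that enter Eq. (5).

The argument for the maximum is symmetric.

For (ii), let $k$ be the largest even integer with $k\le\min_jH_j$, and let $k'=\max_jH_j-1$. Take a path from $H$ to a very low translate, and truncate it between $Z^k$ and $Z^{k'}$. For (iii), take a path from a very low to a very high translate, and truncate it between $Z^k$ and $Z^{k+2}$. ∎

A gate thus either blocks transport, or can pass up spins one at a time in both directions.

### D. The localised phase

Suppose that bonds $a$ and $a+2$ are both steep with sign $+$. Bond $a$ can reverse $\sigma_{a+1}$ only if $\sigma_{a+2}=+1$. Bond $a+2$ can reverse $\sigma_{a+2}$ only if $\sigma_{a+1}=-1$. The only possible moves of the shape $(\sigma_{a+1},\sigma_{a+2})$ are
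$$\downarrow\uparrow\ \overset{a}{\longleftrightarrow}\ \uparrow\uparrow,\qquad \downarrow\uparrow\ \overset{a+1}{\longleftrightarrow}\ \uparrow\downarrow,\qquad \downarrow\uparrow\ \overset{a+2}{\longleftrightarrow}\ \downarrow\downarrow. \tag{6}$$
These form a tree. Any walk that restores the shape therefore restores the heights, and every profile is closed. The same holds when both signs are $-$.

We call this gate a *valve*. It blocks transport even when neither of its spins is frozen, like the active blockages of dipole-conserving chains [12].

Now let $W>W_c$, and choose $K=\lfloor(N-2)/4\rfloor$ disjoint groups of four consecutive sites in $2,\dots,N-1$. Each is a valve independently with probability $\epsilon^4/2$. Within a given cluster, the shape of a valve determines $H_a=H_{a-1}+\sigma_a$. A configuration of fair spins meets this condition with probability at most $1/2$, given all spins to the left of the group. With $n$ valves we get $N_{\max}\le2^{N-n}$, and so
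$$\overline{N_{\max}}\le2^N(1-\epsilon^4/4)^K.$$
This completes the proof of the phase diagram. For $J/4<J_z<J/2$ it is re-entrant: increasing disorder first connects Fock space and then fragments it again.

## IV. Cluster statistics near the transition

From now on $0<J_z<J/2$ and $\epsilon$ is small. Every steep bond of sign $s$ is then an $s$-converter.

### A. Density of closed gates

A gate consisting of one steep bond is always open, since both spins in Eq. (5) lie outside its shape. So is a gate of two adjacent steep bonds, whose single spin can be reversed through either bond. These gates, with densities of order $\epsilon^2$ and $\epsilon^3$, do not block transport.

A *pair* is a gate of length $r\ge2$ whose end bonds are steep and, if $r\ge3$, whose other bonds are not. Label its bonds $0,\dots,r$ and its spins $1,\dots,r$. Let $s,s'$ be the signs of its end bonds. The free moves are as follows.

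- Bond $0$ can reverse $\sigma_1$ if $\sigma_2=s$.
- Bond $r$ can reverse $\sigma_r$ if $\sigma_{r-1}=-s'$.
- Exchanges on bonds $1$ and $r-1$ are always free.
- Exchanges on bonds $2,\dots,r-2$ follow Eq. (5).

Let $q=q_r^{ss'}(h_2,\dots,h_{r-1})$ be the fraction of the $2^r$ shapes that are closed.

Long pairs are rarely closed. Suppose that the cell $2,\dots,r-1$ is regular and mobile with $w=\lfloor r/20\rfloor$, and has at least $2w+6$ spins of each sign. The reservoir property lets us set $\sigma_1$ and $\sigma_r$ at will. We can then draw an up spin in through bond 1, expel one through bond $r-1$, and restore the shape by Lemma 1. The profile has shifted by 2, so it is open.

These hypotheses fail with probability at most $Ce^{-cr}$, and they do not involve the fields on the end bonds. Hence, at a given position and uniformly for small $\epsilon$,
$$\overline{q\,\mathbf 1\{\text{pair of length }r\}}\le C\epsilon^4e^{-cr}. \tag{7}$$

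We now define
$$a_k=\frac14\sum_{r\ge2}\ \sum_{s,s'=\pm1}\Big\langle1-\big(1-q_r^{ss'}\big)^k\Big\rangle, \tag{8}$$
where $h_2,\dots,h_{r-1}$ are averaged uniformly over $[-W_c,W_c]$. Each term is a finite calculation, and the preceding argument shows that the series converges exponentially.

Valves have $q=1$. For $s'=-s$ the shape with all spins equal to $-s$ is frozen, so $q\ge2^{-r}$. Together these give $a_k\ge3/4$.

The series can be summed as $J_z\to0^+$, when all internal exchanges become active and only the number $n$ of up spins matters. For $s=s'=+$, the change $n\leftrightarrow n+1$ is possible on the left if $n\ge1$, and on the right if $n\le r-2$. These ranges overlap for $r\ge3$, giving $q=0$. For $s'=-s$ only the frozen shape is closed. It follows that $a_1\to3/4$ and $a_2\to23/24$.

### B. Connectivity of the open configurations

We next show that obstructions other than closed pairs are negligible. Set
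$$\lambda=\ln(1/\epsilon),\qquad w=2\lceil\lambda^2\rceil,\qquad R=100w.$$
From here on, "pair" means a pair of length at most $R$.

Call a site *extreme* if $|h_j|\ge(1-2\epsilon)W$. This has probability $2\epsilon$, and both sites of a steep bond are extreme.

Divide the chain into boxes of $w$ sites, ignoring any remainder. A box is *good* if it contains:

- converters of both signs on bonds of both parities;
- at least $w/20$ disjoint alternating triples;
- at least $w/3$ spins of each sign.

A box is bad with probability at most $Ce^{-cw}$. A *flaw* is a bad box, or an interval of at most $100R$ sites containing five extreme sites. A flaw begins at a given site with probability $O(R^5\epsilon^5)$. An interval is *tame* if it contains no flaw, and begins and ends with $10R$ non-extreme sites.

**Lemma 3.** *Let two nodes agree outside an interval that is tame for both. Suppose that on each pair in the interval their profiles are either both open or identical. Then they belong to the same cluster.*

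*Proof.* Group the steep bonds of the interval into gates, by joining those at distance at most $R$. Three steep bonds touch at least five sites unless they are consecutive, and four always do. Each gate is therefore a single bond, two adjacent bonds, or a pair. For the same reason, a gate with $r\ge1$ is more than $10R$ from all other steep bonds.

The gates cut the interval into cells, from which we omit sites $1$ and $N$. Each cell has length $L\ge R$, and $L\ge9R$ if it adjoins a gate with $r\ge1$. A cell contains at least $L/w-2$ complete boxes, all good. It is therefore regular and mobile, with at least $0.3L$ spins of each sign.

While every cell retains $3w$ spins of each sign, the reservoir property lets us realise any free move of any gate. We use this in three steps.

First, in both configurations, turn up sites $1$ and $N$ as in Sec. III B, if they lie in the interval. Bring every open gate to a zigzag with $k$ even, by Lemma 2(ii); single bonds need no change. The spin counts of a cell change by at most $R+1$ if it adjoins a gate with $r\ge1$, and by at most 2 otherwise. They stay above $3w$ throughout.

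Second, the closed pairs divide the cells into runs joined by open gates. The two configurations have the same total number of up spins in the cells of each run. By Lemma 2(iii), we can pass one up spin between neighbouring cells and restore the shape of the gate.

Such transfers connect all allocations that have the same total and all counts in $[3w,L-3w]$. Indeed, to move a spin past an intermediate cell, move it in and then out, or reverse this order if that cell is full. Induction on the distance then moves a spin from any cell with a surplus to any cell with a deficit.

Third, once the cell magnetisations agree, Lemma 1 makes the cells identical. ∎

### C. Distribution and fluctuations of cluster sizes

Take $k$ independent configurations of fair spins in the same fields. Let $A_j$ be the event that a pair begins at bond $j$ and is closed for at least one of them.

For given $r,s,s'$ the end bonds are steep with probability $\epsilon^4/4$. For fixed $r\ge3$, the conditional probability of a further steep bond between them tends to zero. Different lengths give disjoint events. Equation (7) and dominated convergence therefore yield
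$$\mathbb P(A_j)\simeq a_k\epsilon^4. \tag{9}$$

We need two consequences. First, divide the chain into blocks of $B=\lceil\epsilon^{-4}/R\rceil$ sites, and call the first $\lceil B/R\rceil$ sites of a block its prefix. Then
$$\mathbb P(\text{a block contains a closed pair beyond its prefix})\simeq a_k\epsilon^4B. \tag{10}$$
This follows from the first two terms of inclusion–exclusion. The events $A_i$ and $A_j$ are independent if $|i-j|>R+1$. Otherwise, for $i\ne j$, their joint occurrence requires five nearby extreme sites. The second term is thus $O(B^2\epsilon^8+BR^6\epsilon^5)=o(B\epsilon^4)$.

Second, uniformly in the length $n$ of an interval,
$$\mathbb P(\text{it contains no flaw and no closed pair})\ge e^{-[1+o(1)]a_k\epsilon^4n}. \tag{11}$$
Here we use the Lovász local lemma [13]: if each of $n$ events has probability at most $y(1-y)^D$, and is independent of the collection of all but $D$ of the others, then none occurs with probability at least $(1-y)^n$. Apply it to the events that a flaw or closed pair inside the interval begins at $j$. We can take $D=200R$ and $y\simeq a_k\epsilon^4$.

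Now let $N\epsilon^4\to x\in(0,\infty)$. Let $Y$ be the probability under $\mathbb P$, at fixed fields, that one configuration has no closed pair. Disjoint blocks are independent, so Eqs. (10) and (11) give
$$\overline{Y^k}\to e^{-a_kx}.$$

By Markov's inequality, the following hold with probability tending to one:

- the whole chain is tame for all but a vanishing fraction of nodes;
- no pair lies within $\sqrt N$ of an end;
- the pairs cover at most $R^3$ sites.

By the last property, a fraction $Y+o(1)$ of nodes have no closed pair. By Lemma 3, all but $o(N_{\mathcal H})$ of these lie in one cluster.

In a cluster with a closed pair on bonds $a,\dots,b$, Lemma 2(i) fixes the magnetisation on both sides for each shape. Such a cluster has at most
$$\frac{2^N}{\sqrt{a(N-b)}}=O(N^{-1/4})\,N_{\mathcal H} \tag{12}$$
nodes. Thus $N_{\max}/N_{\mathcal H}=Y+o(1)$, and every other cluster has vanishing relative size. A uniform root selects each cluster with probability equal to its relative size, which raises the power of $Y$ by one. This proves Eq. (2) for $0<x<\infty$.

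For $x=0$, use $\lambda=\ln N$ in Sec. IV B. Flaws, closed pairs and extreme sites near the ends then have total probability $o(1)$, and Lemma 3 gives $N_{\mathcal C}/N_{\mathcal H}\to1$. For $x=\infty$, the middle third of the chain contains a valve with probability tending to one, and Eq. (12) applies to every cluster.

The moments in Eq. (2) determine the limiting distributions. In particular,
$$\frac{\mathcal S_{\rm avg}}{N_{\mathcal H}}\to e^{-a_2x},\qquad \frac{\mathcal S_{\rm fluc}}{N_{\mathcal H}}\to\sqrt{e^{-a_3x}-e^{-2a_2x}}. \tag{13}$$

### D. Mean cluster size

We now let $N\to\infty$ at fixed small $\epsilon$. The ratio $\mathcal S_{\rm avg}/N_{\mathcal H}$ is the probability that two independent nodes $\sigma,\sigma'$ are connected.

For an upper bound, pass to fair spins at the cost of a factor $2N$, and reveal the blocks from left to right. With probability $\simeq a_2\epsilon^4B$, a block contains a pair beyond its prefix that is closed for $\sigma$ or $\sigma'$. Given the fields and the two shapes, at most one value of $H_a-H'_a$ puts the two profiles in the same class. The independent spins of the prefix produce that value with probability at most $(B/R)^{-1/2}=o(1)$. Hence
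$$\mathcal S_{\rm avg}/N_{\mathcal H}\le2N\big(1-[1+o(1)]a_2\epsilon^4B\big)^{\lfloor N/B\rfloor}.$$

For a lower bound, place buffers at both ends and in the middle of the chain, each of even length between $100R$ and $101R$. Choose them so as to leave two segments of equal length $n$, made of complete boxes. Require the buffers to have good boxes, no extreme sites, and alternating spins in both configurations. This has probability at least some $c_\epsilon>0$, independent of $N$.

Let $Q$ be the probability that a segment has no flaw or closed pair for either configuration. For some values $(M,M')$, this event occurs together with segment magnetisations $(M,M')$ with probability at least $Q/(n+1)^2$. Reversing all spins and fields preserves Eq. (5). The same bound therefore holds in the second segment with $(-M,-M')$.

When all these events occur, both configurations have zero magnetisation, and Lemma 3 connects them. Thus
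$$\mathcal S_{\rm avg}/N_{\mathcal H}\ge c_\epsilon Q^2/(n+1)^4.$$
Equation (11) with $k=2$ now gives the first part of Eq. (3).

### E. Typical cluster size

Suppose that the root has a closed pair beyond the prefix in $n$ blocks. To lie in its cluster, a configuration of fair spins must meet one height condition in each of these blocks. Revealing the blocks in order gives
$$N_{\mathcal C}\le2^N(B/R)^{-n/2}.$$
By Eq. (10), $\overline n/N\simeq a_1\epsilon^4$ at large $N$. Also $\ln(B/R)\simeq4\lambda$. Therefore
$$(1-\alpha_{\rm typ})\ln2\ge[2a_1+o(1)]\,\epsilon^4\lambda. \tag{14}$$

For the reverse inequality, note that $\ln(N_{\mathcal H}/\mathcal S_{\rm typ})$ is the Shannon entropy of the label of the root's cluster, averaged over the fields. It is at most the total entropy of any records that determine that label.

Put $G=\lceil R\epsilon^{-4}\rceil$, and call the bonds $0,G,2G,\dots$ anchors. The relative height of a bond is its height minus that of the preceding anchor. Call a bond *pinned* if it lies within $101R$ of a flaw or an end of the chain. We record:

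1. the height differences between successive anchors;
2. for each bond, whether it is pinned and, if so, its relative height;
3. for each pair, whether it is closed and, if so, its shape and the relative height of its first bond.

These records determine the cluster. Take two roots with the same records, and delete all sites in a flaw of either. Consider a remaining maximal interval longer than $200R$. Its first $100R$ sites include at most four extreme sites, and so do its last $100R$. Trimming fewer than $100R$ sites from each end therefore makes it tame.

Every bond that is not internal to one of these tame intervals is pinned, so the two roots have the same height there. On every pair their profiles are both open or identical. Applying Lemma 3 to the tame intervals in turn connects the roots.

Each record involves a number of spins that is bounded as $N\to\infty$, so its limiting entropy can be computed with $\mathbb P$. The first set of records costs at most $G^{-1}\ln(G+1)=o(\epsilon^4)$ per site. Away from the ends a bond is pinned with probability $O(R^6\epsilon^5)$, so the second set costs $O(\lambda R^6\epsilon^5)=o(\epsilon^4)$ per site.

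For the third set, the relative height is a sum of at most $G$ fair spins, independent of the shape. Its entropy is at most $\frac12\ln G+C$. The entropy of the open-or-closed label is at most $2\sqrt q$. A pair therefore costs at most
$$2\sqrt q+q\left(r\ln2+\tfrac12\ln G+C\right).$$
By Eq. (7) and the Cauchy–Schwarz inequality, the terms without $\ln G$ contribute $O(\epsilon^4)$ per site. By Eq. (9), the remaining term contributes $\simeq\frac12a_1\epsilon^4\ln G\simeq2a_1\epsilon^4\lambda$. This matches Eq. (14) and proves the second part of Eq. (3).

The logarithm comes from the conservation law. Each closed pair fixes the magnetisation of a region of length about $\epsilon^{-4}$, which reduces the cluster size by a factor of order $\epsilon^2$.

### F. Local magnetisation

Let $m_j$ be the average of $\sigma_j$ over the root's cluster. Since $\sum_jm_j=0$, the variance studied in Ref. [3] is $\mu_m^2=N^{-1}\sum_j\overline{m_j^2}$. It is also the long-time limit of the corresponding variance in their Monte Carlo dynamics.

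With probability $2\times(\epsilon^4/4)\times(1/4)$, a given site is the first spin of a frozen pair with $r=2$ and $s'=-s$. Then $m_j^2=1$, which gives the lower bound in Eq. (4).

The entropy of the uniform distribution on a cluster is at most the sum of its single-spin entropies. Hence
$$\ln N_{\mathcal C}\le\sum_j\left(\ln2-\tfrac12m_j^2\right).$$
Averaging, and using Eq. (3), gives the upper bound in Eq. (4).

### G. Clusters grown from the middle of the spectrum

The enumerations of Ref. [3] start from the node $I_0$ whose energy is closest to the mean over nodes, which is $\bar{\mathcal E}=-J_z$. We check that this choice has the same critical window. If $N\epsilon^4\to\infty$, all clusters have vanishing relative size. It remains to show that $I_0$ lies in the giant cluster when $N\epsilon^4\to0$. We use a second-moment argument familiar from number partitioning [14].

Fix $K$, and let $X$ count the nodes with $|\mathcal E_\sigma-\bar{\mathcal E}|<K\sqrt N/N_{\mathcal H}$. By the local central limit theorem [15], the density of a sum of $n$ fields differs from the corresponding Gaussian density by $o(n^{-1/2})$, uniformly. The interaction energy has variance $O(N)$ over nodes. It follows that $\overline X\ge cK$.

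For two nodes that differ on $n$ sites, the sum and the difference of their field energies are independent. There are three cases.

- If $|n-N/2|\le N^{2/3}$, the joint density of the two energies factorises up to $o(1/N)$.
- The other cases with $0<n<N$ have bounded joint density, and form a fraction at most $Ce^{-cN^{1/3}}$ of all choices.
- The cases $n=0,N$ contribute at most $2\overline X$ to the variance of $X$.

So $\operatorname{Var}X\le2\overline X+o(1)$, and $X=0$ has probability at most $C/K+o(1)$.

As in the case $x=0$ of Sec. IV C, a node misses the giant cluster only through a flaw, a closed pair, or an extreme site near an end. The $\mathbb P_0$-probabilities of these local events sum to $o(1)$. Each involves $O(\ln^2N)$ fields, and conditional on those the density of $\mathcal E_\sigma$ is still $O(N^{-1/2})$. The expected number of such nodes counted by $X$ therefore tends to zero. Letting $N\to\infty$ and then $K\to\infty$ proves the claim.

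In particular, take $W-W_c\propto N^{-1/3}$. Scaling with $\nu=2$ places this deep in the localised phase. In fact the cluster of $I_0$ contains a fraction $1-o(1)$ of Fock space, with probability tending to one.

## V. Conclusions and Outlook

We have established the phase diagram of the XXZ percolation model and its leading critical behaviour at $W_c=J/4$. The critical disorder proposed in Ref. [3] is exact, but the exponents are $\nu=4$ and $\zeta=2$.

The length $\epsilon^{-2}$ identified in that work is the spacing of steep bonds. A polarised domain between two suitable steep bonds is indeed frozen. At the typical spacing, however, Eq. (7) shows that an exponentially small fraction of nodes is trapped in this or any other way by the two bonds. Cluster statistics are controlled instead by steep bonds a distance of order one apart, and these have density of order $\epsilon^4$.

The results also suggest why short chains gave $\nu\approx2$, although this explanation is only heuristic. The effective exponent of the scaling variable is $d\ln\epsilon^4/d\ln(W-W_c)=4(1-\epsilon)$. At $N\epsilon^4=1$ it ranges from about $1.85$ to $2.15$ for $N=12$ to $22$. The fitted values in Ref. [3] lie between $1.8$ and $2.1$.

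Our conclusions concern the classical model, and make no claim about the exponent of the quantum transition. They show that the exponent of the proxy depends on the microscopic moves. Within the classical model, two open problems are to sum Eq. (8) at general $J_z/J$ and to decide whether the logarithm in Eq. (4) can be removed. Lemma 2 holds at every disorder strength, so it may also help to determine the cluster sizes throughout the localised phase.
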